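\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Base loci and double covers]{When is the base locus of a web of quadrics birational to its double octic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Micha\l ek, a generic intersection of four quadrics in $\p^7$ containing a plane is birational to the associated double octic. We prove this in every dimension and with no genericity, assuming only canonical singularities. We then study the converse for webs with a nodal determinant surface. Birationality forces the base locus to contain a surface of odd degree, and a plane if the base locus has at most eleven nodes. In general a plane is not necessary and a surface of odd degree is not sufficient. Both counterexamples contain a cubic scroll.
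\end{abstract}
\maketitle

\section*{Introduction}

We work over $\C$. Let $V$ be a vector space of dimension $2n+2$ and let $W\subset S^2V^*$ be a subspace of dimension $n+1$. We compare the base scheme $X\subset\p(V)$ of $W$ with the double cover
\[Y=\{y^2=\det q\}\longrightarrow\p(W),\]
branched along the determinant hypersurface $D$. For $n=3$ the system $W$ is a \emph{web}. We call a web \emph{nodal} if $D$ is a surface with only ordinary double points. In that case $X$ and $Y$ are nodal Calabi--Yau threefolds.

Micha\l ek \cite{Mi} proved that $X$ and $Y$ are birational for a generic web containing a plane. Cynk and Rams \cite{CR} replaced genericity by four explicit conditions, under which $X$ has exactly ten nodes, and described the map in detail. Two questions remain: which assumptions on the web are really needed, and whether the plane is needed at all. Our answer is the following.

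\begin{mainthm}
\leavevmode
\begin{enumerate}
\item Let $n\geq1$ and let $W$ be any system such that $X$ contains a linear space $\p^{n-1}$. Then $X$ is an $n$-dimensional variety with canonical singularities if and only if $Y$ is one. In this case $X$ and $Y$ are birational.
\item Let $W$ be a web such that $X$ is a threefold with canonical singularities containing a smooth cubic scroll $S$ and no plane. The projection $\rho:X\dashrightarrow\p^2$ from the span of $S$ has as its generic fibre a curve $E$ of genus one, and $Y$ is birational to the fibration with generic fibre $\Pic^2(E)$. If some surface in $X$ dominates $\p^2$ with degree prime to $5$, then $X$ and $Y$ are birational.
\item If $W$ is a nodal web and $X$ is birational to $Y$, then $X$ contains a surface of odd degree.
\item If $W$ is a nodal web and $X$ has at most $11$ nodes, then $X$ is birational to $Y$ if and only if it contains a plane.
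\item There are nodal webs such that $X$ has $28$ nodes, contains no plane, and is birational to $Y$. There are nodal webs such that $X$ has $16$ nodes, contains a cubic scroll, and is not birational to $Y$.
\end{enumerate}
\end{mainthm}

For nodal webs we therefore have the implications
\[\text{a plane in }X\ \Longrightarrow\ X\text{ birational to }Y\ \Longrightarrow\ \text{a surface of odd degree in }X,\]
and neither can be reversed. The assumption on singularities in (1) cannot be dropped (Remark \ref{sharp}). We do not obtain a necessary and sufficient condition valid for all nodal webs, and we do not claim that the number $11$ is optimal.

For $n=2$ the corresponding problem on K3 surfaces was studied by Madonna and Nikulin \cite{MN}. The correspondence used for (1) is that of \cite{Mi}, written as a hyperbolic reduction in the manner of Kuznetsov and Shinder \cite{KS}. For generic systems it extends directly to every $n$. What we add is an adjunction argument that handles all degenerations. Part (2) relies on the duality of elliptic quintics proved by Shinder and Zhang \cite{SZ}, who also discuss the analogous K3 surfaces containing a twisted cubic. Calabi--Yau threefolds related by this duality appear in \cite{KSS}. For generic webs, the Brauer class and the torsion in homology that we use for (3) were studied in \cite{Ad} and \cite{KKSS}.

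Section 1 concerns the base locus: its singularities, its class group, and the two families of examples. Section 2 compares the topology of the double cover with that of the base locus and proves (3). In Section 3 we construct the birational maps and complete the proof of the Main Theorem.

\section{The base locus of a system of quadrics}

Varieties are integral, $p_g$ is the geometric genus of a resolution, $b_q$ is the bilinear form with $b_q(x,x)=q(x)$, and $H$ is the hyperplane class of $\p(V)$. We begin with two general lemmas.

\begin{lem}\label{can}
A projective Gorenstein variety $Z$ with $\omega_Z\cong\cO_Z$ is normal with canonical singularities if and only if $p_g(Z)>0$.
\end{lem}
\begin{proof}
Let $\nu:\tilde Z\to Z$ be a resolution. If $p_g(Z)>0$, the image of the trace $\nu_*\omega_{\tilde Z}\hookrightarrow\omega_Z\cong\cO_Z$ contains a nonzero constant, so the trace is onto. Its image lies in the conductor ideal, so $Z$ is normal. A generator of $\omega_Z$ is regular on $\tilde Z$, so the singularities are canonical. The converse is immediate.
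\end{proof}

\begin{lem}\label{adj}
Let $M$ be a smooth projective variety and let $Z\subset M$ be the common zero scheme of sections of ample line bundles $L_1,\dots,L_c$, where $c<\dim M$. Put $N=\omega_M\otimes L_1\otimes\dots\otimes L_c$. Suppose that $Z$ is generically reduced along an irreducible component $Z_0$ of codimension $c$, and that $p_g(Z_0)>0$. Then $N^{-1}$ is not ample. If $N$ is trivial, then $Z=Z_0$ as schemes and $Z$ has canonical singularities.
\end{lem}
\begin{proof}
The Koszul complex of the sections, which need not be exact, maps to $\cO_{Z_0}$. Dualizing into $\omega_M$ and taking the $c$-th cohomology sheaf gives an $\cO_M$-linear map
\[\omega_{Z_0}=\mathcal Ext^c(\cO_{Z_0},\omega_M)\longrightarrow N|_Z.\]
It is an isomorphism at the generic point of $Z_0$. A nonzero canonical form on a resolution of $Z_0$ thus yields a section $\sigma\in H^0(Z,N)$ that is nonzero on $Z_0$ and is killed by the ideal of $Z_0$. As $\dim Z_0>0$, the bundle $N^{-1}$ is not ample.

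The complement of $Z$ is covered by $c<\dim M$ affine open sets, so $Z$ is connected. If $N$ is trivial, $\sigma$ is therefore a nonzero constant on $Z_{\rm red}$, hence a unit. So the ideal of $Z_0$ in $Z$ is zero. Now $Z$ is a complete intersection with trivial dualizing sheaf, and Lemma \ref{can} applies.
\end{proof}

For the rest of Sections 1 and 2 we take $n=3$.

\begin{lem}\label{nodal}
Let $q\in D$ have kernel $K$.
\begin{enumerate}
\item If $\p(K)$ is a point $x$, then $D$ is singular at $q$ if and only if $x\in X$. Moreover $q$ is a node of $D$ if and only if $x$ is a node of $X$.
\item If $\dim K\geq2$, then $q$ is a node of $D$ if and only if $\dim K=2$ and $W\to S^2K^*$ is onto.
\end{enumerate}
Consequently, for a nodal web, $X$ is a nodal threefold. Its nodes $x_1,\dots,x_\delta$ are the vertices of distinct quadrics $q_1,\dots,q_\delta\in\p(W)$ of rank $7$, and the other nodes of $D$ have rank $6$.
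\end{lem}
\begin{proof}
Near $q$ the surface $D$ is defined by the determinant of the Schur complement of a nondegenerate block of $q$. This is a symmetric matrix whose linear part is the restriction $W/\C q\to S^2K^*$. This proves (2) and the first claim of (1).

Let $x\in X$, complete $q$ to a basis by $Q_1,Q_2,Q_3$, and put $\ell_j=b_{Q_j}(x,\cdot)\in(V/K)^*$. The quadratic term of the Schur complement is $-q^{-1}(\sum\lambda_j\ell_j)$. It is nondegenerate exactly when the $\ell_j$ are independent and $q$ is nondegenerate on their common kernel in $V/K$. This says that $x$ is a node of $X$.

Finally, a point of $X$ where the Jacobian has rank less than $4$ is singular on some member of $W$. For a nodal web this member has rank $7$, since by (2) the singular lines of the members of rank $6$ miss $X$.
\end{proof}

\subsection{Vanishing cycles and the class group}\label{vc}

We recall some topology of nodal threefolds; compare \cite{Cl,Fr}. Homology has integer coefficients unless stated otherwise. Let $M$ be $X$ or $Y$ for a nodal web. Write $M^\circ$ for its smooth locus and $\tilde M$ for the blow-up of its nodes. The exceptional divisors are smooth quadrics, so their cohomology is free and vanishes in odd degrees. The exact sequences of the pair $(\tilde M,M^\circ)$ and the equalities $h^{0,1}(\tilde M)=h^{0,2}(\tilde M)=0$ give
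\begin{equation}\label{top}
\begin{gathered}
\Tors H_2(M^\circ)=\Tors H_2(\tilde M),\qquad H_3(M^\circ)\twoheadrightarrow H_3(\tilde M),\\
\Cl(M)=\Pic(M^\circ)=H^2(M^\circ,\Z).
\end{gathered}
\end{equation}

Let $\mathcal U\subset(S^2V^*)^4$ be the open set of bases of nodal webs, and let $\mathcal U_0\subset\mathcal U$ be the open set where the base locus is smooth. Fix $W\in\mathcal U$. Near $x_i$, the base loci of nearby webs have the form $y_1^2+\dots+y_4^2=t_i$, where $t_i$ is a holomorphic function near $W$. Its differential at $W$ is a nonzero multiple of the functional which evaluates the variation of $q_i$ at $x_i$:
\begin{equation}\label{dt}
dt_i\sim q_i\otimes x_i\otimes x_i.
\end{equation}
By Lemma \ref{nodal} and its proof, the smoothing parameter of the node of $Y$ above $q_i$ has the same zero set and a proportional nonzero differential. It is therefore a unit times $t_i$. The nodes of $Y$ above quadrics of rank $6$ persist for all nearby webs.

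Choose $W'\in\mathcal U_0$ close to $W$, with associated varieties $X'$ and $Y'$. Let $v_i\in H_3(X')$ and $v_i'\in H_3(\tilde Y')$, for $1\leq i\leq\delta$, be the classes of the vanishing spheres. Put
\[G=\operatorname{coker}\bigl(H_3(X')\to\Z^\delta\bigr),\qquad y\mapsto(\langle y,v_i\rangle)_i.\]
The complement of the spheres in $X'$ is homotopy equivalent to $X^\circ$. The sequence of this pair and the Thom isomorphism give an exact sequence
\begin{equation}\label{seqX}
0\to G\to H_2(X^\circ)\to H_2(X')=\Z\to0.
\end{equation}

The next theorem confirms, for nodal webs, a conjecture stated in \cite[Section 1]{CR}. For bounds of this kind in other multidegrees see \cite{Kl}.

\begin{thm}\label{few}
Let $W$ be a nodal web. If $X$ has at most $11$ nodes and contains no plane, then $\Cl(X)=\Z H$.
\end{thm}
\begin{proof}
We have $\Pic(X)=\Z H$, and the local class group of a node is torsion free. So it suffices to show that $\Cl(X)$ has rank one. Suppose it does not. By \eqref{top} and \eqref{seqX} there is a nontrivial relation $\sum d_iv_i=0$. The integral of the residue $3$-form over $v_i$ is a unit times $t_i$. Differentiating the resulting relation between periods at $W$ shows that the tensors \eqref{dt} are linearly dependent.

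\emph{Step 1.} Choose a minimal relation $\sum_{i\in\Gamma}c_i\,q_i\otimes x_i\otimes x_i=0$ and put $N=|\Gamma|\leq11$. Let $m$ and $r$ be the dimensions of the vector spaces spanned by the $x_i$ and by the $q_i$, for $i\in\Gamma$. The splitting theorem of Lovitz and Petrov \cite{LP} implies that a minimal dependent set of product tensors, whose $j$-th factors span a space of dimension $e_j$, has at least $2+\sum(e_j-1)$ elements. Hence
\[N\geq2m+r-1.\]
The $q_i$ are distinct, so $r\geq2$. If $r=2$ they lie on a line. Some partial derivative of the octic $D$ does not vanish on this line, so $N\leq7$. In every case we get $m\leq4$ and $N-r\leq8$.

Choose a $3$-space $\Lambda\subset\p^7$ through the points $x_i$, $i\in\Gamma$. Applying linear forms on $W$ to our relation gives $r$ independent relations among the $x_i\otimes x_i$. So the space $I$ of quadrics on $\Lambda$ through these points has dimension at least $10-(N-r)\geq2$. It contains $W|_\Lambda$, so its base locus lies in $X$. A common factor of $I$ would be linear and would give a plane in $X$. Thus two general members of $I$ cut out a curve $C$. As $C$ is a complete intersection of two quadrics, $H^1(\cO_C(1))=0$ and $S^2V^*\to H^0(\cO_C(2))$ is onto.

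\emph{Step 2.} Consider the Jacobian map
\[J:V\otimes\cO_C(1)\to W^*\otimes\cO_C(2),\qquad J_x(v)(q)=b_q(v,x).\]
It is surjective outside the union $\Sigma$ of the singular loci of the members of $W$. We have $\dim\Sigma\leq2$, and $\Sigma\cap X$ is finite. Since $I$ has no base points outside $X$, the set $C\cap\Sigma$ is finite. So $\mathcal T=\operatorname{coker}J$ has finite support.

The image of $J$ is a quotient of $V\otimes\cO_C(1)$, so its $H^1$ vanishes. Therefore $W^*\otimes S^2V^*\to H^0(\mathcal T)$ is onto. Evaluation at the pairs $(q_i,x_i)$ kills the image of $J$ and maps $H^0(\mathcal T)$ onto $\C^\Gamma$. Hence the tensors $q_i\otimes x_i\otimes x_i$, $i\in\Gamma$, are independent, a contradiction.
\end{proof}

\subsection{Base loci containing a cubic scroll}\label{scrolls}

Let $S\subset\p(U)=\p^4$ be a smooth cubic scroll, where $U\subset V$. It is the rank one locus of a $2\times3$ matrix of linear forms on $U$, with rows $a$ and $b$. This matrix embeds $U$ in the space of $2\times3$ matrices as a hyperplane whose equation has rank two. The quadrics of $\p(U)$ through $S$ form the net
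\[f_\eta=\eta\cdot(a\times b),\qquad\eta\in\C^3.\]
In a basis of $\C^3$ adapted to $\eta\neq0$ we have $f_\eta=a_1b_2-a_2b_1$. So $f_\eta$ has rank $4$, except for a single point $[\eta^*]$ where it has rank $3$. Its singular points satisfy $a_1=a_2=b_1=b_2=0$, so they lie on $S$.

Let $T\subset\p(U')=\p^3$ be a smooth quadric surface. We assume that $\p(U)\cap\p(U')$ is a single point $o\notin S\cup T$.

\begin{prop}\label{ST}
A general web through $S\cup T$ is nodal. Its base locus has $28$ nodes and contains no plane.
\end{prop}
\begin{proof}
Choose coordinates $(x_0,w,z)\in\C\oplus\C^4\oplus\C^3$ with $U=\{z=0\}$, $U'=\{w=0\}$, $o=(1,0,0)$ and $T=\{x_0^2+z\cdot z=0\}$. The space $I$ of quadrics through $S\cup T$ consists of the forms
\[q=f(x_0,w)+f(o)\,z\cdot z+z\cdot Bw,\]
where $f$ belongs to the net and $B$ is any $3\times4$ matrix. Its base scheme is $S\sqcup T$. A general web $W\subset I$ maps onto the net, so $X\cap\p(U)=S$ and $X\cap\p(U')=T$.

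\emph{Step 1: the nodes of $X$.} By Bertini's theorem $X$ is smooth off $S\cup T$. On either surface, the twisted conormal bundle $N^*(2)$ in $\p^7$ has rank $5$ and is generated by $I$. So $W\otimes\cO\to N^*(2)$ drops rank by one at finitely many points, transversally. At such a point three of the quadrics cut out a smooth fourfold, in which the surface is $\{y_1=y_2=0\}$. The fourth quadric is $y_1g_1+y_2g_2$, where $g_1,g_2$ restrict to local coordinates on the surface. This is a node. The number of these points is $c_2(N^*(2))=4\deg+K^2-e$, where $e$ is the Euler number of the surface. This equals $16$ for $S$ and $12$ for $T$.

\emph{Step 2: quadrics singular on $S\cup T$.} Since $I$ generates $N^*(2)$, the members of $\p(I)$ singular at some point of $S$ form an irreducible set of codimension at least $3$. The same holds for $T$. We claim that both sets contain a quadric of rank $7$.

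For $S$, take $B=0$ and $f$ of rank $4$ with $f(o)\neq0$. For $T$, take $f\neq0$ with $f(o)=0$ and write $f=x_0\ell(w)+f'(w)$. As $\rk f\geq3$, there is $w_0$ with $\ell(w_0)=0\neq f'(w_0)$. Choose $z_0$ with $z_0\cdot z_0=-1$, and $B$ of rank $3$ with $Bw_0=0$ and $z_0\cdot Bw=-\ell(w)$. Then $q=(z-x_0z_0)\cdot Bw+f'(w)$ has rank $7$ and vertex $(1,0,z_0)\in T$.

So the quadrics of rank at most $6$ in these two sets have codimension at least $4$, and a general web avoids them.

\emph{Step 3: the web is nodal.} By Step 1 and Lemma \ref{nodal}, it remains to consider $q\in W$ whose kernel $K$ has dimension at least $2$.

There is one member with $f=0$. It is $z\cdot Bw$ with $B$ general, and $\p(K)$ is a general line through $o$ in $\p(U)$. The lines through $o$ form a threefold, and those lying on a member of the net form a family of dimension at most $2$. Hence the net, and so $W$, maps onto $S^2K^*$.

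Let $f\neq0$. By Step 2, $\p(K)$ misses $S\cup T$. Hence $K\cap U=0$, and $K_1=K\cap U'$ has dimension at most $1$. The $z_i$ span $K^*$ and the $w_j$ span the annihilator of $K_1$. So the products $z_iw_j$ span the quadratic forms on $K$ vanishing on $K_1$. Since $\p(K_1)$ contains no base point of $I$, the map $I\to S^2K^*$ is onto. At such points the locus of corank $k$ in $\p(I)$ is smooth of codimension $k(k+1)/2$, and a general web is transverse to it. Thus $\dim K=2$ and $W\to S^2K^*$ is onto.

\emph{Step 4: there is no plane.} For a plane $\Pi$ let $c$ be the rank of $I\to H^0(\cO_\Pi(2))$. The webs containing $\Pi$ have codimension $4c$ in $\Gr(4,I)$. A plane in $X$ meets $\p(U)\cup\p(U')$ only inside $S\cup T$, so we need only consider such planes. They miss $o$.

Those containing a line of $S$ or $T$ form a family of dimension at most $6$. On such a plane, one of the two groups of coordinates $z,w$ has rank $1$ and the other has rank at least $2$. So $c\geq2$ and $4c>6$. On each of the remaining planes both groups have rank at least $2$, and they have no common zero. Their products give $c\geq4$, so $4c>15=\dim\Gr(3,8)$. Hence a general web contains no plane.
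\end{proof}

\begin{prop}\label{S}
A general web through $S$ is nodal. Its base locus $X$ has $16$ nodes, and every big Weil divisor $L$ on $X$ satisfies $h^0(L)\geq8$.
\end{prop}
\begin{proof}
Being nodal is an open condition, so the first claim follows from Proposition \ref{ST}. Step 1 of its proof gives the number of nodes.

The quadrics through $S$ define a morphism $\varphi$ on the blow-up of $\p^7$ along $S$. They include $z_iV^*$, where $z_1,z_2,z_3$ are equations of $U$, so $\varphi$ embeds $\p^7\setminus\p(U)$. It is also generically injective on the exceptional divisor. Indeed, the forms $z_iV^*$ recover the point of $S$ whenever the normal direction is not tangent to $\p(U)$, and $\varphi$ embeds each fibre over $S$. So $\varphi$ is birational onto its image and contracts no divisor. The class group of the normalized image is therefore generated by $H$ and the exceptional divisor.

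By \cite{RS}, on a normal projective variety of dimension at least $4$, restriction to a general member of an ample base point free system is an isomorphism on class groups. We apply this four times. The preimage $\hat X$ of the resulting threefold is smooth and is isomorphic to it in codimension one, by Bertini's theorem. The map $\hat X\to X$ is a small resolution. Thus $\Cl(X)=\Pic(\hat X)$ is generated by $S$ and $F=H-S$.

Neither generator is big. The $z_i$ generate the ideal of $S$ in $X$, so on $\hat X$ the class $F$ is pulled back from $\p^2$. A general line of the ruling of $S$ misses the nodes and has intersection number $-2$ with $S$, by adjunction. So $|kS|=\{kS\}$ for all $k>0$.

It follows that a big class $L=kS+k'F$ has $k,k'\geq1$. Then $L-H$ is effective, so $h^0(L)\geq h^0(H)=8$.
\end{proof}

\section{The double cover and its Brauer class}

We keep the notation of Section \ref{vc}. Our aim is to compare the torsion of $H_2(X^\circ)$ with that of $H_2(Y^\circ)$. The first lemma is the cohomological form of the usual relation between an intersection of quadrics and its double cover. We need it in families.

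\begin{lem}\label{locsys}
The local systems $H^3(X',\Q)$ and $H^3(\tilde Y',\Q)$ on $\mathcal U_0$ are isomorphic.
\end{lem}
\begin{proof}
We use rational coefficients. Let
\[O=\{(q,x)\in\p(W')\times\p^7\mid q(x)\neq0\}.\]
This is an $\mathbb A^3$-bundle over $\p^7\setminus X'$, so
\[H^{10}_c(O)(3)=H^4_c(\p^7\setminus X')=H^3(X').\]

Now consider $p:O\to\p(W')$. Apart from the top degree $14$, the compactly supported cohomology of the complement of a quadric in $\p^7$ is $\Q(-3)$ in degree $7$ for rank $8$, zero for rank $7$, and $\Q(-4)$ in degree $9$ for rank $6$. The class in degree $7$ is the difference of the two rulings. So $R^7p_!\Q(3)$ is the anti-invariant part of the direct image of $\Q_{Y'}$, and $R^9p_!\Q$ has finite support. Since $H^3(\p^3)=0$, the Leray spectral sequence gives an exact sequence of mixed Hodge structures
\[\bigoplus_{\rk q=6}\Q(-1)\to H^3(Y')\to H^3(X')\to0.\]
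Hence $H^3(X')$ is the quotient of $H^3(Y')$ by its part of weight at most $2$. The same holds for $H^3(\tilde Y')$, because the exceptional divisors have no $H^3$. All these maps are defined in families over $\mathcal U_0$.
\end{proof}

\begin{lem}\label{lattice}
There is an isomorphism $\phi:H_3(X')\to H_3(\tilde Y')/\Tors$ such that $\phi(v_i)=\pm v_i'$ for all $i$.
\end{lem}
\begin{proof}
Put $A=H_3(X')$ and $A'=H_3(\tilde Y')/\Tors$. Each is unimodular for its own intersection form. By Lemma \ref{locsys} we may regard $A'$ as a monodromy invariant lattice in $A\otimes\Q$.

Consider a Lefschetz pencil of quadric sections of a smooth intersection of three quadrics in $\p^7$. This fourfold has $H_3=0$. So the vanishing cycles $v$ of the pencil generate $A$, they are conjugate up to sign, and the transvections $y\mapsto y\pm\langle y,v\rangle v$ belong to the monodromy group \cite{La}. Using the form of $A$, write $\langle A',v\rangle=a\Z$ with $a\in\Q_{>0}$. This number does not depend on $v$. Invariance under the transvections gives $aA\subset A'$, and unimodularity of $A$ gives $A'\subset aA$. After rescaling we get an equivariant isomorphism $\phi:A\to A'$.

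By \eqref{dt} the smooth hypersurfaces $\{t_i=0\}$ are distinct. Take a small loop around a general point of the $i$-th one. The Picard--Lefschetz formula on both sides gives
\[\langle y,v_i\rangle\,\phi(v_i)=\pm\langle\phi(y),v_i'\rangle\,v_i'\qquad(y\in A).\]
So $v_i=0$ if and only if $v_i'=0$ in $A'$. Otherwise $v_i'=c\,\phi(v_i)$ with $c\in\Q^*$, and $\langle y,v_i\rangle=\pm c\langle\phi(y),v_i'\rangle$. In a unimodular lattice the values of $\langle\cdot,v\rangle$ are the multiples of the divisibility $d(v)$ of $v$. Hence $d(v_i)=|c|\,d(v_i')=c^2d(v_i)$, and $c=\pm1$.
\end{proof}

Let $k=\C(\p(W))$ and let $q_k$ be the generic member of $W$, a quadratic form of rank $8$ over $k$. Its even Clifford algebra is central simple over $k(\sqrt{\det q_k})=\C(Y)$.

\begin{prop}\label{split}
If $W$ is nodal and $X$ is birational to $Y$, then the even Clifford algebra of $q_k$ is split.
\end{prop}
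\begin{proof}
The space $Y^\circ$ is homotopy equivalent to the complement of the $\delta$ vanishing spheres in $Y'^\circ$. Let $\iota:Y^\circ\to Y'^\circ$ be the resulting map. By \eqref{top} and Lemma \ref{lattice}, the map $H_3(Y'^\circ)\to\Z^\delta$ given by intersection with the spheres has cokernel isomorphic to $G$. As in \eqref{seqX} we obtain an exact sequence
\begin{equation}\label{seqY}
0\to G\to H_2(Y^\circ)\xrightarrow{\ \iota_*\ }H_2(Y'^\circ)\to0.
\end{equation}
The group $\Tors H_2\cong\Tors H^3$ is a birational invariant of smooth projective varieties \cite{AM}. By \eqref{top} and \eqref{seqX},
\[|\Tors H_2(Y^\circ)|=|\Tors H_2(X^\circ)|=|\Tors G|.\]
So in \eqref{seqY} all the torsion of $H_2(Y^\circ)$ comes from $G$ and is killed by $\iota_*$. Since $\Tors H^3=\Hom(\Tors H_2,\Q/\Z)$ functorially, $\iota^*$ kills $\Tors H^3(Y'^\circ,\Z)$.

Over the locus of quadrics of corank at most one, the even Clifford algebra of a family of quadrics is an Azumaya algebra on the double cover \cite[Section 3.5]{Ku}. We apply this to the family over $\p^3\times\mathcal U$. The resulting algebra is defined on a space containing both $Y^\circ$ and $Y'^\circ$, and in this space $\iota$ is homotopic to the inclusion of $Y^\circ$. Its topological class in $H^3(\cdot,\Z)$ is torsion. Hence this class vanishes on $Y^\circ$.

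The Brauer class on $Y^\circ$ thus comes from a class in $H^2(Y^\circ,\Z/8)$ with zero Bockstein, that is, from the reduction of an integral class. By \eqref{top} that integral class is the Chern class of an algebraic line bundle. By the Kummer sequence the Brauer class is trivial.
\end{proof}

\begin{thm}\label{odd}
If $W$ is nodal and $X$ is birational to $Y$, then $X$ contains a surface of odd degree.
\end{thm}
\begin{proof}
The lines on $X$ are the zeros of a section of a rank $12$ bundle on $\Gr(2,8)$ with top Chern number $512$. So $X$ contains a line. Hence $q_k$ is the sum of two hyperbolic planes and a form $q'$ of rank $4$. The even Clifford algebras of $q_k$ and $q'$ are Brauer equivalent. A form of rank $4$ whose even Clifford algebra is split over its centre is isotropic \cite[Section 15]{KMRT}. By Proposition \ref{split}, the quadric $\{q_k=0\}$ therefore contains a plane defined over $k$.

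Let $\mathcal Q\subset\p(W)\times\p^7$ be the universal quadric and let $\Pi\subset\mathcal Q$ be the closure of this plane. It has dimension $5$. Let $L$ be the hyperplane class of $\p(W)$. The complement of $\p(W)\times X$ in $\mathcal Q$ is the projectivization of a rank $3$ vector bundle on $\p^7\setminus X$. So its Chow groups are generated by monomials in $H$ and $L$. The localization sequence gives
\[[\Pi]=\sum_{i+j=4}n_{ij}H^iL^j\cap[\mathcal Q]+[\p^3\times Z_2]+[\p^2\times Z_3],\]
where $n_{ij}\in\Z$ and $Z_d$ is a $d$-cycle on $X$. Intersecting with $H^2L^3$ gives $1=2n_{40}+\deg Z_2$. So some component of $Z_2$ has odd degree.
\end{proof}

\section{Incidence varieties and the birational maps}

In both constructions we restrict the quadrics to the linear spaces that contain a fixed linear space as a hyperplane. The quadrics whose rank does not increase form an incidence variety, which turns out to be birational to $Y$.

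\subsection{The incidence variety of a linear subspace}

Here $n\geq1$ is arbitrary.

\begin{thm}\label{linear}
Suppose that $X$ contains a linear space $\p^{n-1}$. Then $X$ is an $n$-dimensional variety with canonical singularities if and only if $Y$ is one, and in this case they are birational.
\end{thm}
\begin{proof}
Let $\p(U)$ be the linear space and write $V=U\oplus V'$, so that $\dim U=n$ and $\dim V'=n+2$. Define
\[Z=\{(q,v)\in\p(W)\times\p(V')\mid b_q(U,v)=0,\ q(v)=0\}.\]
It is cut out in $\p^n\times\p^{n+1}$ by $n$ equations of bidegree $(1,1)$ and one of bidegree $(1,2)$. So the bundle $N$ of Lemma \ref{adj} is trivial for $Z$, as it is for $X\subset\p^{2n+1}$.

If $q$ is nondegenerate, the fibre of $Z$ over $q$ consists of the isotropic lines of the binary form $U^\perp/U$. Up to sign and squares its discriminant is $\det q$. Hence, when $\det q\not\equiv0$, the schemes $Z$ and $Y$ are isomorphic over a dense open subset of $\p(W)$.

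For $v\in V'$ define $\beta_v:U\to W^*$ and $\gamma_v\in W^*$ by $\beta_v(u)(q)=b_q(u,v)$ and $\gamma_v(q)=q(v)$. The fibres of $X\setminus\p(U)$ and of $Z$ over $[v]\in\p(V')$ are
\[\{u\in U\mid2\beta_v(u)+\gamma_v=0\}\qquad\text{and}\qquad\p\bigl((\operatorname{im}\beta_v+\C\gamma_v)^\perp\bigr).\]
Let $\Omega\subset\p(V')$ be the open set where $\beta_v$ is injective. Over $\Omega$, both schemes are isomorphic to the scheme $\{\det(\beta_v\mid\gamma_v)=0\}$.

Suppose that $X$ is an $n$-dimensional variety with canonical singularities. Then $p_g(X)=1$, so $X$ is not covered by lines. Its general point therefore lies over $\Omega$. So $Z$ has a generically reduced component birational to $X$. By Lemma \ref{adj} this component is all of $Z$.

The map $Z\to\p(W)$ is onto, because each fibre is defined by one quadratic equation in a linear space of positive dimension. Its general fibre is thus finite and reduced. This means that for general $q$ the pairing $b_q$ of $U$ with $V'$ has rank $n$ and the binary form $U^\perp/U$ is nondegenerate. Hence $\det q\not\equiv0$. So $Y$ is integral and birational to $X$, and it has canonical singularities by Lemma \ref{can}.

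Conversely, suppose that $Y$ is a variety with canonical singularities. Then $\det q\not\equiv0$, and Lemma \ref{adj} shows that $Z$ is integral and birational to $Y$. The fibres of $Z\to\p(V')$ are linear spaces and $Z$ is not uniruled. So $Z$ maps birationally onto a hypersurface $\Delta\subset\p^{n+1}$. As $p_g(\Delta)>0$, its degree is at least $n+2$.

The set $\Omega$ is nonempty, since otherwise $Z$ would map onto $\p(V')$. Its complement is defined by minors of degree $n$, so it cannot contain $\Delta$. Hence $X$ has a generically reduced component birational to $Y$. Lemma \ref{adj}, applied to $X$, finishes the proof.
\end{proof}

\subsection{The incidence variety of a cubic scroll}

We return to $n=3$ and to the notation of Section \ref{scrolls}. We need the following result.

\begin{thm}[{Shinder--Zhang \cite[Section 2.2]{SZ}}]\label{dual}
Let $R$ be a $5$-dimensional vector space over a field of characteristic zero, and let $\Lambda\subset\bigwedge^2R$ have dimension $5$. If $E=\Gr(2,R)\cap\p(\Lambda)$ is a transverse intersection, then so is $E'=\Gr(2,R^*)\cap\p(\Lambda^\perp)$. Both are elliptic normal quintics, and $E'\cong\Pic^3(E)\cong\Pic^2(E)$.
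\end{thm}

\begin{thm}\label{scroll}
Suppose that $X$ is a threefold with canonical singularities containing $S$ and no plane. Then the projection $\rho:X\dashrightarrow\p(V/U)=\p^2$ is dominant, its generic fibre is birational to an elliptic normal quintic $E$, and $Y$ is birational to the fibration with generic fibre $\Pic^2(E)$.
\end{thm}
\begin{proof}
In a suitable basis, any pencil in the net of $S$ vanishes on the plane $\{a_1=b_1=0\}$. So $W$ maps onto the net. Choose a basis of $W$ with $Q_0|_U=0$ and $(Q_1,Q_2,Q_3)|_U=a\times b$.

For $\mu\in\p(V/U)$ let $U_\mu\supset U$ be the corresponding $6$-dimensional space. Write $U_\mu=U\oplus\C$, with last coordinate $t$. On $U_\mu$ we have
\begin{equation}\label{res}
Q_0=t\,l,\qquad(Q_1,Q_2,Q_3)=a\times b-t\,m,
\end{equation}
for linear forms $l$ and $m=(m_1,m_2,m_3)$.

\emph{Step 1: the fibres of $\rho$.} Let $R=\C e_1\oplus\C e_2\oplus\C^3$ and identify $\bigwedge^2\C^3$ with $\C^3$. Embed $U_\mu$ in $\bigwedge^2R$ by
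\[p=t\,e_1\wedge e_2+e_1\wedge a+e_2\wedge b+m.\]
Already the components $t,a,b$ are injective on $U_\mu$. For $t\neq0$ the bivector $p$ is decomposable if and only if $tm=a\times b$. Put $\Lambda_\mu=\{l=0\}\subset U_\mu$ and $E_\mu=\Gr(2,R)\cap\p(\Lambda_\mu)$. By \eqref{res}, the fibre of $X\setminus\p(U)$ over $\mu$ is the scheme $E_\mu\cap\{t\neq0\}$.

Let $\mu$ be a general point of the image of $\rho$. Let $F$ be the closure of a component of the fibre, and put $d=\dim F\geq1$. The fibre is generically reduced. Also $p_g(F)>0$, by restricting the canonical bundle of a resolution of $X$. Thus $F$ is a generically reduced component of the intersection of $\Gr(2,R)$ with $6-d$ general hyperplanes through $\p(\Lambda_\mu)$. Lemma \ref{adj} applies with $N=\cO(1-d)$. It shows that $d=1$ and that $F$ is smooth and equal to the whole intersection.

So $\rho$ is dominant. For general $\mu$ we have $l\neq0$, hence $\dim\Lambda_\mu=5$, and $E_\mu=F$ is a transverse intersection. Let $E$ be the generic such curve and let $E'$, $E'_\mu$ be the dual curves of Theorem \ref{dual}.

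\emph{Step 2: the dual curves.} Define
\[Z=\{(q,\mu)\in\p(W)\times\p(V/U)\mid\rk q|_U=\rk q|_{U_\mu}=4\}.\]
We claim that for general $\mu$ the fibre $Z_\mu$ is a dense open subset of $E'_\mu$.

Write elements of $\bigwedge^2R^*$ as $\omega=(s,\alpha,\beta,\eta)$, so that
\[\langle\omega,p\rangle=st+\alpha\cdot a+\beta\cdot b+\eta\cdot m.\]
Then $\omega\in\Lambda_\mu^\perp$ if and only if $\langle\omega,p\rangle=\lambda l$ on $U_\mu$ for a scalar $\lambda$, which is unique. By \eqref{res}, this is equivalent to saying that $q=\lambda Q_0+\sum\eta_jQ_j$ satisfies
\[q|_{U_\mu}=f_\eta+t(\alpha\cdot a+\beta\cdot b)+st^2.\]

Suppose $\eta\notin\C\eta^*$ and choose the basis so that $\eta=(0,0,1)$. Then $a_1,a_2,b_1,b_2$ are independent on $U$. The form $\omega$ is decomposable if and only if $\alpha_3=\beta_3=0$ and $s=\alpha_1\beta_2-\alpha_2\beta_1$. In that case
\[q|_{U_\mu}=(a_1+\beta_2t)(b_2+\alpha_1t)-(a_2-\beta_1t)(b_1-\alpha_2t),\]
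which has rank $4$. Conversely, every form of rank $4$ on $U_\mu$ extending $f_\eta$ has this shape for unique $\alpha_1,\alpha_2,\beta_1,\beta_2$. So $\omega\mapsto q$ identifies $E'_\mu\cap\{\eta\notin\C\eta^*\}$ with $Z_\mu$.

This set is nonempty. Otherwise, as $E'_\mu$ spans $\p(\Lambda_\mu^\perp)$, the space $\Lambda_\mu$ would contain a nonzero vector with $t=0$ and $a=b=0$, which is impossible. This proves the claim.

The identification is algebraic in $\mu$. Hence exactly one component $Z_0$ of $Z$ dominates $\p(V/U)$. It is a threefold whose generic fibre is birational to $E'\cong\Pic^2(E)$. Taking third powers and twisting by $\cO_E(-1)$ gives a finite map $\Pic^2(E)\to\Pic^1(E)=E$. So $Z_0$ has a generically finite dominant map to $X$, and $Z_0$ is not uniruled.

\emph{Step 3: the projection to $\p(W)$.} Let $q|_U$ have rank $4$, with kernel spanned by $\kappa$. Write $U=U_0\oplus\C\kappa$ and let $V_1=U_0^\perp\subset V$. Then $V=U_0\oplus V_1$ and $V/U=V_1/\C\kappa$. The fibre of $Z$ over $q$ is
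\[\{v\in\p(V_1/\C\kappa)\mid b_q(\kappa,v)=0,\ q(v)=0\}.\]
It either has at most two points or is covered by rational curves. A general point of $Z_0$ lies on no other component of $Z$, and $Z_0$ is not uniruled. So the fibre through such a point is finite. Hence $Z_0\to\p(W)$ is dominant of degree at most $2$. The degree is $2$, because $Z_0$ is not rational.

For general $q$ it follows that $b_q(\kappa,\cdot)\neq0$ and that the binary form $(\kappa^\perp\cap V_1)/\C\kappa$ is nondegenerate. Over $k=\C(\p(W))$ the form on $U_0$ is $a_1b_2-a_2b_1$, which is hyperbolic. So $q_k$ is the sum of three hyperbolic planes and this binary form. Therefore $\C(Z_0)=k(\sqrt{\det q_k})$. This shows that $Y$ is integral and birational to $Z_0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem \ref{linear}, and part (3) is Theorem \ref{odd}.

The first claim of (2) is Theorem \ref{scroll}. A surface of degree prime to $5$ over $\p^2$ gives a divisor of that degree on $E$. Combining it with the hyperplane class we get a line bundle of degree one on $E$. Hence $\Pic^2(E)\cong\Pic^1(E)=E$, and $X$ is birational to $Y$.

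For (4), nodes are canonical singularities, so a plane gives birationality by (1). If there is no plane, Theorem \ref{few} shows that the degree of every surface in $X$ is divisible by $16$. Then $X$ is not birational to $Y$, by (3).

For (5), first take a general web through $S\cup T$. By Proposition \ref{ST} it is nodal, and $X$ has $28$ nodes and no plane. On $T$ the map $\rho$ is the projection from the point $o\notin T$, which has degree $2$. So $X$ is birational to $Y$ by (2).

Now take a general web through $S$. By Proposition \ref{S} it is nodal and $X$ has $16$ nodes. Both $X$ and $Y$ are terminal with trivial canonical class, so a birational map between them would be an isomorphism in codimension one. It would carry the pullback to $Y$ of $\cO_{\p(W)}(1)$ to a big Weil divisor on $X$ with $h^0=4$. This contradicts Proposition \ref{S}.
\end{proof}

\begin{rem}\label{sharp}
Without an assumption on singularities, a plane does not imply birationality. Fix a point $u$ on a plane $P\subset\p^7$. Let $Q_0$ be a general quadric through $P$, and let $Q_1,Q_2,Q_3$ be general quadrics through $P$ that are singular at $u$. Projection from $u$ maps $X$ birationally onto a smooth intersection of three quadrics in $\p^6$, which is not rational \cite{Be}.

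In the proof of Theorem \ref{linear}, the equation $b_q(u,v)=0$ now reads $\lambda_0\,b_{Q_0}(u,v)=0$, where $q=\sum\lambda_jQ_j$. So $Y$ is birational to a general intersection of divisors of bidegrees $(1,1)$, $(1,1)$, $(1,2)$ in $\p^3\times\p^3$. The second projection shows that $Y$ is rational.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ad} N. Addington, \emph{The derived category of the intersection of four quadrics}, arXiv:0904.1764.
\bibitem{AM} M. Artin, D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972), 75--95.
\bibitem{Be} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 309--391.
\bibitem{Cl} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.
\bibitem{CR} S. Cynk, S. Rams, \emph{On Calabi--Yau threefolds associated to a web of quadrics}, arXiv:1106.5426.
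\bibitem{Fr} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.
\bibitem{KKSS} S. Katz, A. Klemm, T. Schimannek, E. Sharpe, \emph{Topological strings on non-commutative resolutions}, arXiv:2212.08655.
\bibitem{Kl} R. Kloosterman, \emph{Nodal complete intersection threefold with defect}, arXiv:1503.05420.
\bibitem{KSS} J. Knapp, E. Scheidegger, T. Schimannek, \emph{On genus one fibered Calabi--Yau threefolds with 5-sections}, arXiv:2107.05647.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of Involutions}, AMS Colloquium Publications 44, 1998.
\bibitem{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008), 1340--1369.
\bibitem{KS} A. Kuznetsov, E. Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, arXiv:1612.07193.
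\bibitem{La} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology 20 (1981), 15--51.
\bibitem{LP} B. Lovitz, F. Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, arXiv:2103.15633.
\bibitem{MN} C. Madonna, V. Nikulin, \emph{On a classical correspondence between K3 surfaces}, Proc. Steklov Inst. Math. 241 (2003), 120--153.
\bibitem{Mi} M. Micha\l ek, \emph{Birational maps between Calabi--Yau manifolds associated to webs of quadrics}, arXiv:0904.4404.
\bibitem{RS} G. V. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.
\bibitem{SZ} E. Shinder, Z. Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, arXiv:1907.01335.
\end{thebibliography}

\end{document}
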